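\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Two-dimensional MHD system]{Global and almost everywhere regularity of the two-dimensional magnetohydrodynamics system with zero dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional magnetohydrodynamics system with zero dissipation and with magnetic diffusion of symbol $|\xi|^{2}g(|\xi|)$. Global regularity for large data has been known when $G(r)=\int_{1}^{r}\frac{d\rho}{\rho g(\rho)}$ is bounded. We prove it under an Osgood condition that allows $G$ to be unbounded. For the classical resistive system, in which the diffusion is the Laplacian, we show that every global $H^{1}$ weak solution with smooth data of any size is classical outside a closed set whose time slices are compact and have measure zero.
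\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the magnetohydrodynamics (MHD) system with zero dissipation,
\begin{equation}\label{mhd}
\begin{cases}
\partial_{t}u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi=0,\\
\partial_{t}b+(u\cdot\nabla)b-(b\cdot\nabla)u+\cL b=0,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(x,0)=(u_{0},b_{0})(x),
\end{cases}
\end{equation}
posed in $\R^{2}$. Here $u$ is the velocity, $b$ is the magnetic field, and the pressure is $\pi=(-\Delta)^{-1}\dv\dv(u\otimes u-b\otimes b)$. The diffusion is given by $\widehat{\cL f}(\xi)=m(|\xi|)\hat{f}(\xi)$, where $m:[0,\infty)\to[0,\infty)$ is continuous. We always assume that, for some $g\in C^{2}([1,\infty))$ and $c_{0}>0$,
\begin{equation}\label{sym}
m(r)=r^{2}g(r),\qquad g(r)\geq c_{0},\qquad r|g'(r)|+r^{2}|g''(r)|\leq c_{0}^{-1}g(r)\qquad (r\geq1).
\end{equation}
This includes $\cL=\eta(-\Delta)^{\beta}$ with $\eta>0$ and $\beta\geq1$. The case $\beta=1$ is the classical resistive system.

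For $\beta=1$, smooth solutions are global if a viscous term is added to the first equation \cite{ST}. Any positive power of the Laplacian is enough for this \cite{FMMNZ}, and so are certain logarithmic operators \cite{YZ}. Without viscosity, global regularity was proved for $\beta>2$ in \cite{TYZ}, and for $\beta>\frac32$ by Yamazaki \cite{Ya} and by Jiu and Zhao \cite{JZ1}. The range $\beta>1$ was reached by Cao, Wu and Yuan \cite{CWY} and by Jiu and Zhao \cite{JZ2}. Ag\'elas \cite{A1} then treated $\cL=-\Delta\log^{\mu}(e-\Delta)$ with $\mu>1$. The strongest result known to us is due to Ye \cite{Ye}. It covers non-decreasing $g$ for which
\begin{equation}\label{G}
G(r)=\int_{1}^{r}\frac{d\rho}{\rho\,g(\rho)}
\end{equation}
is bounded.

Boundedness of $G$ is a natural barrier. It makes the $L^{1}$-norm of the kernel of $\nabla^{2}e^{-t\cL}$ integrable near $t=0$, and this yields a linear inequality for the $L^{\infty}$-norm of the vorticity. For $\beta=1$ the vorticity equation is in fact mildly ill-posed in $L^{\infty}$ near a constant magnetic field (\cite{WZ}; cf. \cite{EM}). In that case global weak solutions exist for $H^{1}$ data \cite{CW,LZ}, and various a priori bounds and regularity criteria are available \cite{A2,JNWXY,WZZ}, but global regularity is open.

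Our first result passes this barrier.

\begin{theorem}\label{thm1}
Assume \eqref{sym}, that $g(r)\geq c\log r$ for some $c>0$, and that for some $\kappa>0$
\begin{equation}\label{osg}
\int_{2}^{\infty}\frac{e^{-\kappa\sqrt{G(r)}}}{r\log r}\,dr=\infty.
\end{equation}
Then for all divergence-free $u_{0},b_{0}\in H^{s}(\R^{2})$, $s>2$, the system \eqref{mhd} has a unique global solution with
\begin{equation*}
u,b\in C([0,\infty);H^{s}(\R^{2})),\qquad \cL^{\frac12}b\in L^{2}_{loc}([0,\infty);H^{s}(\R^{2})).
\end{equation*}
\end{theorem}

Our second result concerns $\beta=1$ itself. An \emph{$H^{1}$ solution} on $[0,T)$, $T<\infty$, is a distributional solution of \eqref{mhd} in $L^{\infty}(0,T;H^{1})\cap C([0,T);L^{2})$. It is \emph{global} if this holds for every $T$. A point $(x,t)$ with $t>0$ is \emph{regular} if it has a neighborhood in which $\nabla^{k}(u,b,\pi)$ and $\partial_{t}\nabla^{k}(u,b)$ are continuous for all $k\geq0$. The other points form a closed subset $\Sigma$ of $\R^{2}\times(0,\infty)$, and we write $\Sigma_{t}=\{x:(x,t)\in\Sigma\}$.

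\begin{theorem}\label{thm2}
Let $\cL=-\eta\Delta$, $\eta>0$, and let $u_{0},b_{0}\in\bigcap_{s}H^{s}(\R^{2})$ be divergence-free. Let $(u,b)$ be any global $H^{1}$ solution of \eqref{mhd}; at least one exists by \cite{CW,LZ}. Then for every $t>0$ the set $\Sigma_{t}$ is compact and has Lebesgue measure zero, and almost every particle trajectory avoids $\Sigma$ for all time. Moreover, for all $T,q\in(0,\infty)$ there exist $c>0$ and $\rho_{0}\in(0,1)$ such that
\begin{equation}\label{size}
\sup_{0<t<T}\bigl|\{x\in\R^{2}:\dist(x,\Sigma_{t})<\rho\}\bigr|\leq c\,|\log\rho|^{-q},\qquad 0<\rho\leq\rho_{0}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $g$ is non-decreasing and $G$ is bounded, then $\log r\leq G(\infty)g(r)$ and \eqref{osg} holds. So Theorem \ref{thm1} contains the theorem of \cite{Ye}, and it covers every $\beta>1$. Condition \eqref{osg} also holds whenever $G(r)=O((\log\log\log r)^{2})$. New examples are, for large $r$,
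\begin{equation*}
g(r)=\log r\,\log\log r\qquad\text{and}\qquad g(r)=\frac{\log r\,\log\log r}{\log\log\log r}.
\end{equation*}
The first is the excluded endpoint of the family $\log r\,(\log\log r)^{\mu}$, $\mu>1$, in \cite{Ye}.

\item We do not settle the global regularity problem for $\beta=1$. Condition \eqref{osg} fails for constant $g$, and even for $g(r)=\log(e+r)$. Theorem \ref{thm2} asserts neither that $\Sigma$ is empty nor that the solution is unique. To our knowledge, however, it was not known that for general large data the solution is smooth on any open set after a possible first singular time.

\item Both proofs start by writing the gradient of the current as a singular integral of $b\curl u$ plus a H\"older continuous remainder. This structure is not new: versions of it for smooth solutions are in \cite{A2,DYYZ,YZ}, and $L^{p}$ bounds on the vorticity for $\beta=1$ are in \cite{JNWXY}. We give a proof that applies to weak solutions and to general $\cL$. The new step for Theorem \ref{thm1} is a triangular system of inequalities for the $L^{p}$-norms of the vorticity, which produces the square root in \eqref{osg}. Passing from slow growth of these norms to an Osgood condition is an idea of Yudovich \cite{Yu}.

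\item The vorticity equation has no smoothing, so the usual parabolic approach to partial regularity is not available. The new step for Theorem \ref{thm2} is an $\varepsilon$-regularity criterion along a single trajectory (Proposition \ref{eps}). We verify it by integrating a maximal function along the flow, an idea of Crippa and De Lellis \cite{CD}. For the Euler equation, transport of mean oscillations was studied in \cite{BK}, and local persistence of smoothness with $L^{p}$ vorticity in \cite{DEL}.
\end{enumerate}
\end{remark}

Section 2 contains notation and lemmas. The theorems are proved in Sections 3 and 4, and two of the lemmas are proved in the Appendix.

\section{Preliminary}

The letter $c$ denotes a positive constant that may change from line to line. We write $\nabla^{\perp}=(-\partial_{2},\partial_{1})$, $w=\curl u$, $j=\curl b$, and
\begin{equation*}
E=u_{1}b_{2}-u_{2}b_{1},\qquad R=-uj+2(u_{2}\partial_{1}b-u_{1}\partial_{2}b).
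\end{equation*}
An $H^{1}$ solution satisfies, in the sense of distributions,
\begin{align}
\partial_{t}b+\cL b&=-\nabla^{\perp}E,\label{eqb}\\
\partial_{t}w+\dv(uw)&=\dv(bj),\label{eqw}\\
\partial_{t}j+\cL j&=\dv(bw+R).\label{eqj}
\end{align}

We use a Littlewood--Paley decomposition $I=\sum_{l\geq0}\Delta_{l}$ (cf. \cite{BCD}). For $l\geq1$ the symbol of $\Delta_{l}$ is supported in $\{\frac34\leq2^{-l}|\xi|\leq\frac83\}$, and $\Delta_{0}$ collects the low frequencies. Recall that $B^{\sigma}_{2,2}=H^{\sigma}$, and that $B^{\sigma}_{\infty,\infty}=C^{\sigma}$ for $0<\sigma<1$. We set
\begin{equation*}
g_{l}=g(2^{l}),\qquad \mu_{l}=4^{l}g_{l},\qquad \cT=\nabla\cL^{-1}(I-\Delta_{0})\dv.
\end{equation*}

\begin{lemma}\label{dyadic}
There exist $c,c'>0$ such that for $l\geq1$, $t\geq0$ and $p\in[1,\infty]$,
\begin{equation*}
\nm{\cL^{\pm1}\Delta_{l}f}{L^{p}}\leq c\mu_{l}^{\pm1}\nm{\Delta_{l}f}{L^{p}},\qquad
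\nm{e^{-t\cL}\Delta_{l}f}{L^{p}}\leq ce^{-c't\mu_{l}}\nm{\Delta_{l}f}{L^{p}}.
\end{equation*}
Consequently, if $\partial_{t}v+\cL v=f$, then
\begin{equation}\label{duh}
\nm{\Delta_{l}v(t)}{L^{p}}\leq ce^{-c't\mu_{l}}\nm{\Delta_{l}v(0)}{L^{p}}+c\mu_{l}^{-1}\sup_{\tau\leq t}\nm{\Delta_{l}f(\tau)}{L^{p}}.
\end{equation}
\end{lemma}

The proof is in the Appendix. The next four lemmas are classical.

\begin{lemma}\label{mik}
Let $2\leq p<\infty$.
\begin{enumerate}
\item[(a)] (cf. \cite{Gr}) If $|\partial^{\alpha}a(\xi)|\leq A|\xi|^{-|\alpha|}$ on $\R^{2}\setminus\{0\}$ for $|\alpha|\leq2$, then the multiplier with symbol $a$ has norm at most $cAp$ on $L^{p}$, with $c$ absolute.
\item[(b)] (cf. \cite{LSU}) The solution of $\partial_{t}v-\eta\Delta v=\dv f_{1}+f_{2}$ given by Duhamel's formula satisfies, for $t\leq T$,
\begin{equation*}
\int_{0}^{t}\nm{\nabla v}{L^{p}}^{p}d\tau\leq c(p,\eta,T)\Bigl(\nm{\nabla v(0)}{L^{p}}^{p}+\int_{0}^{t}\bigl(\nm{f_{1}}{L^{p}}^{p}+\nm{f_{2}}{L^{p}}^{p}\bigr)d\tau\Bigr).
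\end{equation*}
\end{enumerate}
\end{lemma}

By (a) and \eqref{sym}, the operators $\cT$ and $w\mapsto\nabla u$ are bounded on $L^{p}$ for $2\leq p<\infty$.

\begin{lemma}\label{prod}
(cf. \cite[Section 2.8]{BCD}) Let $p\in\{2,\infty\}$, $\sigma_{1},\sigma_{2}<1$ and $\sigma_{1}+\sigma_{2}>0$. Then
\begin{equation*}
\nm{fh}{B^{\sigma_{1}+\sigma_{2}-1}_{p,p}}\leq c\nm{f}{B^{\sigma_{1}}_{p,p}}\nm{h}{B^{\sigma_{2}}_{p,p}}.
\end{equation*}
\end{lemma}

A \emph{trajectory} is an absolutely continuous solution of $X'(t)=u(X(t),t)$. We never assume that trajectories are unique.

\begin{lemma}\label{flow}
(cf. \cite{DL}) Let $u\in L^{\infty}(0,T;H^{1})$ be divergence-free. There is a flow of measure-preserving, almost everywhere invertible maps $\Phi_{t}$ such that, for almost every $y$, $t\mapsto\Phi_{t}(y)$ is a trajectory starting at $y$. If $f\in L^{\infty}(0,T;L^{2})$ is weakly continuous in time and $\partial_{t}f+\dv(uf)=Q\in L^{1}(0,T;L^{2})$, then for every $t$ and almost every $y$,
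\begin{equation*}
f(\Phi_{t}(y),t)=f(y,0)+\int_{0}^{t}Q(\Phi_{\tau}(y),\tau)\,d\tau.
\end{equation*}
\end{lemma}

The local theory comes from the energy method and the commutator estimate of \cite{KP}.

\begin{lemma}\label{local}
(cf. \cite[Section 3]{Ye}) For divergence-free $u_{0},b_{0}\in H^{s}$, $s>2$, there is a unique maximal solution $(u,b)\in C([0,T^{*});H^{s})$ of \eqref{mhd}, and $\cL^{1/2}b\in L^{2}_{loc}([0,T^{*});H^{s})$. The function $N_{s}=2+\nm{u}{H^{s}}^{2}+\nm{b}{H^{s}}^{2}$ satisfies
\begin{equation}\label{hs}
\log N_{s}(t)\leq\log N_{s}(0)+c\int_{0}^{t}\bigl(\nm{\nabla u}{L^{\infty}}+\nm{\nabla b}{L^{\infty}}\bigr)d\tau,
\end{equation}
and it is unbounded on $[0,T^{*})$ if $T^{*}<\infty$.
\end{lemma}

Finally, we need two quantities that see only scales above a given $\delta>0$. With $f_{B}$ the mean of $f$ over a ball $B$, we set
\begin{equation*}
M_{\delta}f(x)=\sup_{\rho\geq\delta}\rho^{-\frac12}\nm{f}{L^{4}(B(x,\rho))},\qquad
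[f]_{x,\delta}=\sup_{\rho\geq\delta}\rho^{-1}\nm{f-f_{B(x,\rho)}}{L^{4}(B(x,\rho))}.
\end{equation*}
The second is a truncated Campanato seminorm, and $[f]_{x,\delta}\leq c\nm{f}{C^{1/2}}$. We also set $Mf=\sup_{\delta>0}M_{\delta}f$. By the Hardy--Littlewood theorem, $M$ is bounded on $L^{q}$ for $q>4$.

\begin{lemma}\label{camp}
Let $f\in L^{4}(\R^{2})$. The following hold with constants independent of $x$, $\delta$ and $r$.
\begin{enumerate}
\item[(a)] If $\nabla f\in L^{4}$, then $|f(y)-f(x)|\leq c_{*}\max\{|y-x|,\delta\}\,M_{\delta}(\nabla f)(x)$ for all $y$.
\item[(b)] If $\delta\leq r$, then $M_{\delta}f(x)\leq M_{r}f(x)+cr^{1/2}[f]_{x,\delta}$.
\item[(c)] $[hf]_{x,\delta}\leq c\nm{h}{C^{1/2}}\bigl([f]_{x,\delta}+M_{\delta}f(x)\bigr)$.
\item[(d)] If $\mathcal{K}$ is a multiplier whose symbol obeys $|\partial^{\alpha}a(\xi)|\leq c(\alpha)|\xi|^{-|\alpha|}$ for all $\alpha$, then $[\mathcal{K}f]_{x,\delta}\leq c[f]_{x,\delta}$.
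\end{enumerate}
\end{lemma}

Part (d) is a pointwise form of a theorem of Peetre \cite{Pe}. The lemma is proved in the Appendix. The absolute constant $c_{*}$ keeps its meaning throughout.

\section{Proof of Theorem 1.1}

In this section and the next, constants may depend on $\cL$, on $T$, on the data and on the norm of the solution in $L^{\infty}(0,T;H^{1})$. We begin with the known $H^{1}$ bound.

\begin{proposition}\label{h1}
(cf. \cite{CW,LZ,Ye}) Assume \eqref{sym}. If $T\leq T^{*}$ is finite, then the solution of Lemma \ref{local} is bounded in $H^{1}$ on $[0,T)$.
\end{proposition}

\begin{proof}
By \eqref{sym} we have $\nm{\nabla f}{L^{2}}\leq c(\nm{f}{L^{2}}+\nm{\cL^{1/2}f}{L^{2}})$. The energy identity therefore bounds $(u,b)$ in $L^{\infty}(0,T;L^{2})$ and $j$ in $L^{2}(0,T;L^{2})$. Next we test \eqref{eqw} with $w$ and \eqref{eqj} with $j$. Since $|\dv R+u\cdot\nabla j|\leq c|\nabla u||\nabla b|$, we obtain
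\begin{equation*}
\tfrac12\partial_{t}\bigl(\nm{w}{L^{2}}^{2}+\nm{j}{L^{2}}^{2}\bigr)+\nm{\cL^{\frac12}j}{L^{2}}^{2}
\leq c\nm{w}{L^{2}}\nm{j}{L^{4}}^{2}\leq c\nm{w}{L^{2}}\nm{j}{L^{2}}\nm{\nabla j}{L^{2}}.
\end{equation*}
The right side is at most $\frac12\nm{\cL^{1/2}j}{L^{2}}^{2}+c\nm{j}{L^{2}}^{2}(1+\nm{w}{L^{2}}^{2})$, and Gronwall's inequality applies.
\end{proof}

The next proposition is used for both theorems, so we prove it for weak solutions.

\begin{proposition}\label{str}
Assume \eqref{sym}. Let $(u,b)$ be an $H^{1}$ solution on $[0,T)$ with $u_{0}\in H^{2+\gamma}$ and $\cL b_{0}\in H^{1+\gamma}$ for some $\gamma\in(0,\frac12]$. Define $F$ by
\begin{equation}\label{dec}
\nabla j=\cT(bw)+F.
\end{equation}
Then for every $q\in[2,\infty)$,
\begin{equation*}
\sup_{t\in[0,T)}\bigl(\nm{b}{W^{1,\infty}}+\nm{F}{L^{2}}+\nm{F}{C^{\gamma}}+\nm{\nabla u}{L^{q}}+\nm{\nabla j}{L^{q}}\bigr)<\infty.
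\end{equation*}
\end{proposition}

\begin{proof}
For $p\in\{2,\infty\}$ we write $f\in\cB^{\sigma}_{p}$ if $f\in L^{\infty}(0,T;B^{\sigma-\epsilon}_{p,p})$ for all $\epsilon>0$. Equivalently, $\nm{\Delta_{l}f}{L^{p}}\leq c(\epsilon)2^{-l(\sigma-\epsilon)}$ uniformly in time for all $\epsilon>0$. Lemma \ref{prod} gives
\begin{equation}\label{alg}
\cB^{1}_{p}\cdot\cB^{1}_{p}\subset\cB^{1}_{p},\qquad \cB^{0}_{p}\cdot\cB^{1}_{p}\subset\cB^{0}_{p}.
\end{equation}
The block $l=0$ of each quantity below is controlled by the $H^{1}$ bound and Bernstein's inequality, so we consider only $l\geq1$.

\emph{Step 1.} Let $p\in\{2,\infty\}$ and suppose that $u,b\in\cB^{1}_{p}$. We claim that
\begin{equation}\label{claim}
b\in\cB^{2}_{p},\qquad \nm{\Delta_{l}F}{L^{p}}\leq c(\epsilon)\bigl(2^{-l(\gamma+\frac2p)}+2^{-l(1-\epsilon)}\bigr)\quad\text{for all }\epsilon>0.
\end{equation}
By \eqref{alg}, the functions $E$, $u\otimes u$ and $b\otimes b$ belong to $\cB^{1}_{p}$. Hence $\partial_{t}u\in\cB^{0}_{p}$. Applying \eqref{duh} to \eqref{eqb}, we find
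\begin{equation*}
\mu_{l}\nm{\Delta_{l}b}{L^{p}}\leq c\nm{\Delta_{l}\cL b_{0}}{L^{p}}+c\sup_{t}\nm{\Delta_{l}\nabla E}{L^{p}}\leq c(\epsilon)2^{\epsilon l}.
\end{equation*}
Thus $b\in\cB^{2}_{p}$ and $\partial_{t}b\in\cB^{0}_{p}$. Now \eqref{alg} gives $R\in\cB^{1}_{p}$. Since $E$ is bilinear in $(u,b)$, Lemma \ref{prod} also gives
\begin{equation*}
\nm{\Delta_{l}(E(t+h)-E(t))}{L^{p}}\leq c(\epsilon)2^{\epsilon l}h\qquad(h>0).
\end{equation*}
We apply \eqref{duh} to $v=h^{-1}(b(\cdot+h)-b)$ and let $h\to0$. This is allowed because $E\in C([0,T);L^{2})$, so that $\Delta_{l}b\in C^{1}([0,T);L^{2}\cap L^{\infty})$. We have $b_{0}\in H^{3+\gamma}$, and so $\partial_{t}b(0)=-\cL b_{0}-\nabla^{\perp}E(0)\in H^{1+\gamma}$. Using Bernstein's inequality for this term, we obtain
\begin{equation*}
\nm{\Delta_{l}\partial_{t}b}{L^{p}}\leq c2^{-l(\gamma+\frac2p)}+c(\epsilon)2^{-l(1-\epsilon)}.
\end{equation*}
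By \eqref{eqj}, $\Delta_{l}F=\nabla\cL^{-1}\Delta_{l}(\dv R-\curl\partial_{t}b)$. Therefore
\begin{equation*}
\nm{\Delta_{l}F}{L^{p}}\leq c\bigl(\nm{\Delta_{l}R}{L^{p}}+\nm{\Delta_{l}\partial_{t}b}{L^{p}}\bigr),
\end{equation*}
and \eqref{claim} follows.

\emph{Step 2.} Step 1 applies with $p=2$. It shows that $b$ is bounded and that $\nabla b,F\in L^{\infty}(0,T;L^{q})$ for all $q\in[2,\infty)$. By \eqref{dec}, $\nabla j\in L^{\infty}(0,T;L^{2})$. By Lemma \ref{flow} and \eqref{eqw}, the function $\Omega(t)=w(t)\circ\Phi_{t}$ solves
\begin{equation*}
\Omega(t)=w(0)+\int_{0}^{t}\bigl(\mathcal{P}(\tau)\Omega(\tau)+(b\cdot F)(\tau)\circ\Phi_{\tau}\bigr)d\tau,
\end{equation*}
where $\mathcal{P}(\tau)f=\bigl(b\cdot\cT(b\,(f\circ\Phi_{\tau}^{-1}))\bigr)\circ\Phi_{\tau}$. These operators are bounded on $L^{2}$ and on $L^{q}$, uniformly in $\tau$. Picard iteration gives a solution of this linear equation in $L^{\infty}(0,T;L^{2}\cap L^{q})$, and Gronwall's inequality gives uniqueness in $L^{\infty}(0,T;L^{2})$. Hence $w\in L^{\infty}(0,T;L^{q})$. The same then holds for $\nabla u$ and, by \eqref{dec}, for $\nabla j$.

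\emph{Step 3.} As $q$ is arbitrary, $u,b\in\cB^{1}_{\infty}$. Step 1 with $p=\infty$ now bounds $b$ in $W^{1,\infty}$ and $F$ in $C^{\gamma}$. All the bounds hold at every time, because $u$, $b$ and $F$ are continuous in time as distributions.
\end{proof}

The operator $\cT$ need not be bounded on $L^{\infty}$. However, its $l$-th dyadic piece is controlled in $L^{p}$, for every $p\geq l$, by the $L^{l}$-norm of its argument. We exploit this by estimating all the Lebesgue norms of $w$ together.

\begin{proposition}\label{lp}
Assume the hypotheses of Proposition \ref{str}, that $g(r)\geq c\log r$, and that $(u,b)\in C([0,T);H^{s})$ for some $s>2$. Then for every $\kappa>0$ there exists $c(\kappa)$ such that for all integers $p\geq2$,
\begin{equation*}
\sup_{t\in[0,T)}\nm{w(t)}{L^{p}}\leq c(\kappa)\,e^{\kappa\sqrt{G(2^{p})}}.
\end{equation*}
\end{proposition}

\begin{proof}
All constants in this proof are independent of $p$. For $2\leq l\leq p$, Lemma \ref{dyadic} and Bernstein's inequality give
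\begin{equation*}
\nm{\Delta_{l}\cT f}{L^{p}}\leq cg_{l}^{-1}2^{2l(\frac1l-\frac1p)}\nm{f}{L^{l}}\leq cg_{l}^{-1}\nm{f}{L^{l}}.
\end{equation*}
The blocks $l=0,1$ contribute at most $c\nm{f}{L^{p}}$. The symbol of $\sum_{l>p}\Delta_{l}\cT$ is supported in $\{|\xi|\geq2^{p}\}$, where $g\geq cp$. It satisfies the hypothesis of Lemma \ref{mik}(a) with $A=c/p$, so this operator has norm at most $c$ on $L^{p}$. Altogether,
\begin{equation}\label{tri}
\nm{\cT f}{L^{p}}\leq c\Bigl(\nm{f}{L^{p}}+\sum_{l=2}^{p}g_{l}^{-1}\nm{f}{L^{l}}\Bigr).
\end{equation}
Set $y_{p}=1+\nm{w}{L^{p}}$. By \eqref{eqw}, Proposition \ref{str} and \eqref{tri}, for $0\leq t_{1}\leq t<T$,
\begin{equation}\label{sys}
y_{p}(t)\leq y_{p}(t_{1})+c\int_{t_{1}}^{t}\Bigl(y_{p}+\sum_{l=2}^{p}g_{l}^{-1}y_{l}\Bigr)d\tau.
\end{equation}

Let $G_{l}=G(2^{l})$. By \eqref{sym}, $G_{l}-G_{l-1}$ is comparable to $g_{l}^{-1}$, which is bounded. Hence for every $\lambda\in(0,1]$,
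\begin{equation}\label{sum}
\sum_{l=2}^{p}g_{l}^{-1}e^{\lambda G_{l}}\leq c\sum_{l=2}^{p}\int_{G_{l-1}}^{G_{l}}e^{\lambda\sigma}d\sigma\leq\frac{c}{\lambda}e^{\lambda G_{p}}.
\end{equation}
The function $\Theta(t)=\sup_{p}e^{-\lambda G_{p}}y_{p}(t)$ is at most $1+\nm{w(t)}{L^{2}\cap L^{\infty}}$, so it is locally bounded on $[0,T)$. By \eqref{sys} and \eqref{sum},
\begin{equation*}
\Theta(t)\leq\Theta(t_{1})+\frac{c_{1}}{\lambda}\int_{t_{1}}^{t}\Theta\,d\tau,
\end{equation*}
with $c_{1}$ independent of $\lambda$ and $t_{1}$. Gronwall's inequality yields
\begin{equation*}
y_{p}(t)\leq\bigl(1+\nm{w(t_{1})}{L^{2}\cap L^{\infty}}\bigr)\exp\Bigl(\lambda G_{p}+\frac{c_{1}(T-t_{1})}{\lambda}\Bigr)
\end{equation*}
for all $p$, all $\lambda\in(0,1]$ and all $t\in[t_{1},T)$.

We may assume that $\kappa\leq1$. We fix $t_{1}<T$ with $c_{1}(T-t_{1})\leq\kappa^{2}/4$ and, given $p$, take $\lambda=\frac{\kappa}{2}(1+G_{p})^{-1/2}$. The exponent is then at most $\kappa\sqrt{1+G_{p}}\leq1+\kappa\sqrt{G_{p}}$. This proves the claim on $[t_{1},T)$. On $[0,t_{1}]$ it holds because $w$ is bounded there in $L^{2}\cap L^{\infty}$.
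\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Suppose that the maximal time $T=T^{*}$ in Lemma \ref{local} is finite. By Proposition \ref{h1}, $(u,b)$ is an $H^{1}$ solution on $[0,T)$. Fix $t_{0}\in(0,T)$. Since $E\in C([0,t_{0}];H^{s})$, \eqref{duh} gives
\begin{equation*}
\nm{\Delta_{l}\cL b(t_{0})}{L^{2}}\leq ct_{0}^{-1}\nm{\Delta_{l}b_{0}}{L^{2}}+c\sup_{t\leq t_{0}}\nm{\Delta_{l}\nabla E}{L^{2}}\leq c2^{-l(s-1)}.
\end{equation*}
After moving the time origin to $t_{0}$, we may therefore apply Propositions \ref{str} and \ref{lp} with any positive $\gamma<\min\{s-2,\frac12\}$. In particular, $\nabla b$ is bounded.

For every integer $p\geq2$, Bernstein's inequality gives
\begin{equation*}
\nm{\nabla u}{L^{\infty}}\leq c\nm{u}{L^{2}}+c\sum_{l=1}^{p}2^{\frac{2l}{p}}\nm{w}{L^{p}}+c2^{-p(s-2)}\nm{u}{H^{s}}.
\end{equation*}
We set $z(t)=2+(s-2)^{-1}\log_{2}N_{s}(t)$ and choose $p=\lfloor z(t)\rfloor$, so that the last term is bounded. Proposition \ref{lp}, with $\kappa$ from \eqref{osg}, and \eqref{hs} imply
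\begin{equation*}
z(t)\leq z(0)+c\int_{0}^{t}\Psi(z(\tau))\,d\tau,\qquad \Psi(z)=z\,e^{\kappa\sqrt{G(2^{z})}}.
\end{equation*}
The function $\Psi$ is increasing. The substitution $r=2^{z}$ turns \eqref{osg} into $\int_{1}^{\infty}dz/\Psi(z)=\infty$. By Osgood's lemma $z$ is bounded on $[0,T)$, which contradicts Lemma \ref{local}.
\end{proof}

\section{Proof of Theorem 1.2}

We now let $\cL=-\eta\Delta$, take $(u,b)$ as in Theorem \ref{thm2}, fix $T>0$ and set
\begin{equation*}
V=(\nabla u,\nabla j).
\end{equation*}
Proposition \ref{str} applies on $[0,T+1)$ with $\gamma=\frac12$. Thus $V$ is bounded and weakly continuous on $[0,T]$ with values in $L^{q}$, for $2\leq q<\infty$. In particular $MV$, $M_{\delta}V$ and $[w(t)]_{x,\delta}$ are lower semicontinuous in $(x,t)$, hence Borel, and
\begin{equation}\label{triv}
M_{r}V\leq cr^{-\frac12}.
\end{equation}
By interpolation, $u$ is bounded and continuous on $\R^{2}\times[0,T]$. By Peano's theorem, at least one trajectory passes through each point.

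We first show that control of the scales above $r$ along one trajectory gives control of all scales along it.

\begin{proposition}\label{eps}
Let $\varepsilon_{0}=1/(8c_{*})$. There exist $r_{0}\in(0,1)$ and $c>0$ with the following property. If $0<r\leq r_{0}$, $t_{0}\in[0,T]$, and $Z$ is a trajectory on $[0,t_{0}]$ with
\begin{equation}\label{small}
\int_{0}^{t_{0}}M_{r}V(Z(t),t)\,dt\leq\varepsilon_{0}\log\frac1r,
\end{equation}
then $MV(Z(t),t)\leq cr^{-1/2}$ for all $t\in[0,t_{0}]$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,r]$ and set
\begin{equation*}
S(t)=M_{\delta}V(Z(t),t),\qquad K(t)=[w(t)]_{Z(t),\delta},\qquad A(t)=\int_{0}^{t}S\,d\tau.
\end{equation*}
These functions are bounded because $\delta>0$. The constants below do not depend on $\delta$, $r$, $t_{0}$ or $Z$.

Let $Q=b\cdot\nabla j$. Lemma \ref{camp}(d) applies to $\cT$ and to $w\mapsto\nabla u$. Since $b$ and $F$ are bounded in $C^{1/2}$, it follows from \eqref{dec} and Lemma \ref{camp}(c) that
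\begin{equation}\label{oscV}
[V(t)]_{Z(t),\delta}+[Q(t)]_{Z(t),\delta}\leq c\bigl(1+K(t)+S(t)\bigr).
\end{equation}

Fix $t\leq t_{0}$ and $\rho\geq\delta$. For $\tau\leq t$, let $B_{\tau}$ be the closed ball with center $Z(\tau)$ and radius $\rho e^{c_{*}(A(t)-A(\tau))}$. If $X$ is any trajectory, then $d=\max\{|X-Z|,\delta\}$ satisfies $|d'|\leq c_{*}Sd$ by Lemma \ref{camp}(a). So $X(t)\in B_{t}$ implies $X(\tau)\in B_{\tau}$ for all $\tau\leq t$. Let
\begin{equation*}
a=w(0)_{B_{0}}+\int_{0}^{t}Q(\tau)_{B_{\tau}}\,d\tau.
\end{equation*}
By Lemma \ref{flow}, Minkowski's inequality and the preservation of measure,
\begin{equation*}
\nm{w(t)-a}{L^{4}(B_{t})}\leq\nm{w(0)-w(0)_{B_{0}}}{L^{4}(B_{0})}+\int_{0}^{t}\nm{Q(\tau)-Q(\tau)_{B_{\tau}}}{L^{4}(B_{\tau})}\,d\tau.
\end{equation*}
Replacing $a$ by $w(t)_{B_{t}}$ at most doubles the left side. We divide by $\rho$, use \eqref{oscV} and $w(0)\in C^{1/2}$, and take the supremum over $\rho\geq\delta$. This gives
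\begin{equation*}
e^{-c_{*}A(t)}K(t)\leq c+c\int_{0}^{t}e^{-c_{*}A}(1+K+S)\,d\tau.
\end{equation*}
Since $\int_{0}^{t}e^{-c_{*}A}S\,d\tau\leq1/c_{*}$, Gronwall's inequality yields
\begin{equation}\label{K}
K(t)\leq ce^{c_{*}A(t)}.
\end{equation}

On the other hand, Lemma \ref{camp}(b) and \eqref{oscV} give
\begin{equation*}
S(t)\leq M_{r}V(Z(t),t)+cr^{\frac12}\bigl(1+K(t)+S(t)\bigr).
\end{equation*}
If $r_{0}$ is small, the term in $S$ on the right can be absorbed. By \eqref{K},
\begin{equation}\label{S}
S(t)\leq2M_{r}V(Z(t),t)+c_{2}r^{\frac12}e^{c_{*}A(t)}.
\end{equation}
We also require that $c_{2}e^{c_{*}}Tr_{0}^{1/4}\leq\frac12$. As long as $A(t)\leq2\varepsilon_{0}\log\frac1r+1$, we have $e^{c_{*}A}\leq e^{c_{*}}r^{-1/4}$ on $[0,t]$. Integrating \eqref{S} and using \eqref{small}, we then get $A(t)\leq2\varepsilon_{0}\log\frac1r+\frac12$. Since $A$ is continuous and $A(0)=0$, this bound holds on all of $[0,t_{0}]$.

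Now \eqref{S} and \eqref{triv} give $S(t)\leq cr^{-1/2}$. Letting $\delta\to0$ finishes the proof.
\end{proof}

Condition \eqref{small} does not involve scales below $r$, so it passes to nearby trajectories. Let $0<r\leq r_{0}$, and let $Y$ be a trajectory on $[0,T]$ such that
\begin{equation}\label{good}
\int_{0}^{T}MV(Y(t),t)\,dt\leq\frac{\varepsilon_{0}}{2}\log\frac1r.
\end{equation}
For $0<\theta\leq1$ we define
\begin{gather*}
\varrho(t)=r^{2}\exp\Bigl(-c_{*}\int_{0}^{t}MV(Y(\tau),\tau)\,d\tau\Bigr),\\
U_{\theta}=\{(x,t):0\leq t\leq T,\ |x-Y(t)|<\theta\varrho(t)\}.
\end{gather*}
By \eqref{good}, $r^{3}\leq\varrho\leq r^{2}$.

\begin{proposition}\label{tube}
Assume \eqref{good}. For every trajectory $X$, the ratio $|X-Y|/\varrho$ is non-decreasing in time. Moreover, $\varrho$ is Lipschitz, and there exists $L>0$ such that
\begin{equation}\label{lip}
|u(x',t)-u(x,t)|\leq L|x'-x|\qquad\text{for all }(x,t)\in U_{1},\ x'\in\R^{2}.
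\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{camp}(a), $\frac{d}{dt}|X-Y|\geq-c_{*}MV(Y,t)|X-Y|$ almost everywhere. This is the first claim.

Let $(x,t_{0})\in U_{1}$, and let $Z$ be a trajectory with $Z(t_{0})=x$. By the first claim, $|Z-Y|<\varrho\leq r$ on $[0,t_{0}]$. Thus $B(Z,\rho)\subset B(Y,2\rho)$ for $\rho\geq r$, and so $M_{r}V(Z,t)\leq\sqrt2\,MV(Y,t)$. Hence \eqref{good} implies \eqref{small}, and Proposition \ref{eps} shows that $MV\leq cr^{-1/2}$ throughout $U_{1}$. This bounds $\varrho'$, and it gives \eqref{lip} by Lemma \ref{camp}(a).
\end{proof}

Next we propagate higher regularity inside the tube. Since we do not know in advance that the higher derivatives exist, we work with finite differences.

\begin{proposition}\label{smooth}
Assume \eqref{good}. Then every point of $U_{1}$ with $0<t<T$ is regular.
\end{proposition}

\begin{proof}
Let $\cA$ be the algebra of functions that belong to $L^{p}(U_{\theta})$ for all $p<\infty$ and $\theta<1$. Let $\cA_{\infty}\subset\cA$ consist of those whose $L^{p}$-norms on the time slices of $U_{\theta}$ are bounded in time, for all such $p$ and $\theta$. We prove by induction on $k\geq0$ that
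\begin{equation}\label{ind}
\nabla^{i}w\in\cA_{\infty}\quad(i\leq k),\qquad \nabla^{i}j\in\cA\quad(i\leq k+1).
\end{equation}
The case $k=0$ follows from Proposition \ref{str}.

Assume \eqref{ind} for some $k$. Interior estimates for $\Delta u=\nabla^{\perp}w$ and $\Delta b=\nabla^{\perp}j$ show that $\nabla^{i}u\in\cA$ for $i\leq k+1$ and $\nabla^{i}b\in\cA$ for $i\leq k+2$. Set $W=\nabla^{k}w$ and $J=\nabla^{k}j$. Differentiating \eqref{eqw} and \eqref{eqj}, we get in $U_{1}$
\begin{align}
\partial_{t}W+\dv(uW)&=Q_{k}:=b\cdot\nabla J+\nabla u*W+f_{1},\label{eqW}\\
\partial_{t}J-\eta\Delta J&=\dv(bW+f_{2}).\label{eqJ}
\end{align}
Here $*$ denotes a bilinear expression with constant coefficients, and the term $\nabla u*W$ is absent if $k=0$. The function $f_{1}$ is a sum of terms $\nabla^{i}u*\nabla^{k+1-i}w$ with $2\leq i\leq k$ and $\nabla^{i}b*\nabla^{k+1-i}j$ with $1\leq i\leq k$. The function $f_{2}$ is $\nabla^{k}R$ plus terms $\nabla^{i}b*\nabla^{k-i}w$ with $1\leq i\leq k$. Thus $f_{1}$, $f_{2}$ and their gradients belong to $\cA$.

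Fix $p\in[2,\infty)$ and $0<\theta<\theta'<\theta''<1$. Let $\chi(x,t)=\phi(|x-Y(t)|/\varrho(t))$, where $\phi$ is smooth and non-increasing, equals $1$ on $[0,\theta]$ and vanishes on $[\theta',\infty)$. By Proposition \ref{tube}, $\chi$ is Lipschitz in $t$ and non-increasing along every trajectory. Write $D_{z}f=f(\cdot+z)-f$ for $|z|\leq h_{0}:=(\theta''-\theta')r^{3}$. We denote by $O(z)$ any function whose $L^{p}(U_{\theta'})$-norm is at most $c|z|$. Constants may now depend on all the parameters just fixed, but not on $z$ or on the number $h$ below. Note that if $\nabla f\in\cA$, then the product of $D_{z}f$ with an element of $\cA$, or with its translate by $z$, is $O(z)$.

\emph{Step 1: the current.} We have $D_{z}J=O(z)$ and $P:=D_{z}(bW+f_{2})=bD_{z}W+O(z)$. By \eqref{eqJ}, the function $v=\chi D_{z}J$ satisfies
\begin{equation*}
\partial_{t}v-\eta\Delta v=\dv(\chi P-2\eta D_{z}J\,\nabla\chi)-\nabla\chi\cdot P+(\partial_{t}\chi+\eta\Delta\chi)D_{z}J.
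\end{equation*}
Let $\widetilde W=\int_{0}^{1}W(\cdot+\sigma z)\,d\sigma$. Then $D_{z}W=\dv(z\widetilde W)$, and so
\begin{equation*}
(b\cdot\nabla\chi)D_{z}W=\dv\bigl(z(b\cdot\nabla\chi)\widetilde W\bigr)-\widetilde W\,z\cdot\nabla(b\cdot\nabla\chi)=\dv O(z)+O(z).
\end{equation*}
Therefore $\partial_{t}v-\eta\Delta v=\dv(\chi bD_{z}W+O(z))+O(z)$, with all terms vanishing outside $U_{\theta'}$. As the data are smooth, $\nm{\nabla v(0)}{L^{p}}\leq c|z|$. Lemma \ref{mik}(b) now estimates $\nabla v=\chi D_{z}\nabla J+O(z)$. Also, $b$ and $\nabla u$ are bounded on $U_{1}$, so
\begin{equation*}
|D_{z}Q_{k}|\leq c|D_{z}\nabla J|+c|D_{z}W|+|O(z)|.
\end{equation*}
We conclude that for all $t\leq T$,
\begin{equation}\label{par}
\int_{0}^{t}\bigl(\nm{\chi D_{z}\nabla J}{L^{p}}^{p}+\nm{\chi D_{z}Q_{k}}{L^{p}}^{p}\bigr)d\tau\leq c|z|^{p}+c\int_{0}^{t}\nm{\chi D_{z}W}{L^{p}}^{p}\,d\tau.
\end{equation}

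\emph{Step 2: the vorticity.} For $0<h\leq h_{0}$ set $h_{t}=he^{-Lt}$ and
\begin{equation*}
\Gamma(t)=\int_{|z|<h_{t}}\nm{\chi D_{z}W(t)}{L^{p}}^{p}\,dz.
\end{equation*}
This is a bounded function of $t$ by \eqref{ind}. Since $\Phi_{t}$ preserves measure,
\begin{equation*}
\Gamma(t)=\iint\zeta_{t}(y,y')\,\bigl|W(\Phi_{t}(y'),t)-W(\Phi_{t}(y),t)\bigr|^{p}\,dy\,dy',
\end{equation*}
where $\zeta_{t}(y,y')=\chi(\Phi_{t}(y),t)^{p}\,\mathbf{1}_{\{|\Phi_{t}(y')-\Phi_{t}(y)|<h_{t}\}}$.

Suppose that $\zeta_{t}(y,y')>0$. Then both trajectories lie in $U_{\theta''}$ at time $t$, and hence at all earlier times by Proposition \ref{tube}. By \eqref{lip}, their distance at time $\tau\leq t$ is less than $h_{\tau}$. It follows that $\zeta_{t}\leq\zeta_{\tau}$ for $\tau\leq t$.

Let $\widetilde\chi$ be a cutoff of the same form as $\chi$ that equals $1$ on $U_{\theta''}$. We apply Lemma \ref{flow} to $\widetilde\chi W$. By \eqref{eqW}, for almost every $y$ with $(\Phi_{t}(y),t)\in U_{\theta''}$,
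\begin{equation*}
W(\Phi_{t}(y),t)=W(y,0)+\int_{0}^{t}Q_{k}(\Phi_{\tau}(y),\tau)\,d\tau.
\end{equation*}
We insert this in $\Gamma(t)$ and use H\"older's inequality in time together with $\zeta_{t}\leq\zeta_{\tau}$. This gives
\begin{equation*}
\Gamma(t)\leq c\Gamma(0)+c\int_{0}^{t}\int_{|z|<h_{\tau}}\nm{\chi D_{z}Q_{k}(\tau)}{L^{p}}^{p}\,dz\,d\tau.
\end{equation*}
For fixed $z$, the times $\tau\leq t$ with $|z|<h_{\tau}$ form an interval starting at $0$, and we apply \eqref{par} on that interval. Since $\Gamma(0)\leq ch^{p+2}$, we obtain $\Gamma(t)\leq ch^{p+2}+c\int_{0}^{t}\Gamma\,d\tau$. Hence $\Gamma(t)\leq ch^{p+2}$.

Let $W^{h}(t)$ be a standard mollification of $W(t)$ with kernel supported in $B(0,h_{t})$. The gradient of the kernel has mean zero, so
\begin{equation*}
\nm{\chi\nabla W^{h}(t)}{L^{p}}^{p}\leq ch_{t}^{-p-2}\,\Gamma(t)\leq c.
\end{equation*}
We let $h\to0$. As $p$ and $\theta$ are arbitrary, $\nabla W\in\cA_{\infty}$. Then $D_{z}W=O(z)$, and \eqref{par} gives $\nabla^{2}J\in\cA$. This completes the induction.

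\emph{Step 3: continuity.} All spatial derivatives of $u$ and $b$ now belong to $\cA$. The same holds for $\pi$ by interior estimates, because $\pi\in C([0,T];L^{2})$ and $-\Delta\pi=\dv\dv(u\otimes u-b\otimes b)$. By \eqref{mhd}, $\partial_{t}\nabla^{k}(u,b)\in\cA$ for all $k$. Sobolev embedding in $(x,t)$ shows that every $\nabla^{k}(u,b)$ is continuous in the interior of $U_{1}$. Interior estimates for $\pi(t)-\pi(t')$ then give the continuity of $\nabla^{k}\pi$, and \eqref{mhd} gives that of $\partial_{t}\nabla^{k}(u,b)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Set $I(y)=\int_{0}^{T}MV(\Phi_{t}(y),t)\,dt$. For $4<q<\infty$, Minkowski's inequality, the preservation of measure and Proposition \ref{str} give
\begin{equation*}
\nm{I}{L^{q}}\leq\int_{0}^{T}\nm{MV(t)}{L^{q}}\,dt\leq c(q).
\end{equation*}
Let $r\leq r_{0}$. For almost every $y$ with $I(y)\leq\frac{\varepsilon_{0}}{2}\log\frac1r$, the curve $Y(t)=\Phi_{t}(y)$ is a trajectory that satisfies \eqref{good}. By Proposition \ref{smooth}, $\dist(\Phi_{t}(y),\Sigma_{t})\geq r^{3}$ for all $t\in(0,T)$. As $\Phi_{t}$ preserves measure, Chebyshev's inequality yields
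\begin{equation*}
\bigl|\{x:\dist(x,\Sigma_{t})<r^{3}\}\bigr|\leq\Bigl|\Bigl\{y:I(y)>\frac{\varepsilon_{0}}{2}\log\frac1r\Bigr\}\Bigr|\leq c(q)|\log r|^{-q}.
\end{equation*}
This is \eqref{size} with $\rho_{0}=r_{0}^{3}$ for $q>4$, and smaller $q$ follow from it.

Letting $r\to0$ gives $|\Sigma_{t}|=0$. The set $\Sigma_{t}$ is closed. It is bounded, since otherwise its $\rho_{0}$-neighborhood would contain infinitely many disjoint balls of radius $\rho_{0}$. Finally, $I$ is finite almost everywhere, so almost every trajectory of the flow avoids $\Sigma$ for $0<t<T$. We let $T$ run through the positive integers to conclude.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{dyadic}}

Let $\psi$ be smooth, supported in $\{\frac12<|\xi|<3\}$ and equal to $1$ on $\{\frac34\leq|\xi|\leq\frac83\}$. By \eqref{sym}, on the support of $\psi$ the function $m_{l}(\xi)=m(2^{l}|\xi|)$ is comparable to $\mu_{l}$, and its first and second derivatives are bounded by $c\mu_{l}$. Hence, for some $c'>0$,
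\begin{equation*}
\nm{\psi m_{l}^{\pm1}}{H^{2}}\leq c\mu_{l}^{\pm1},\qquad \nm{\psi e^{-tm_{l}}}{H^{2}}\leq c(1+t\mu_{l})^{2}e^{-2c't\mu_{l}}\leq ce^{-c't\mu_{l}}.
\end{equation*}
In $\R^{2}$ the $L^{1}$-norm of a convolution kernel is bounded by a constant times the $H^{2}$-norm of its symbol, and it does not change when the symbol is dilated. Young's inequality gives the first two estimates, and \eqref{duh} follows from Duhamel's formula.

\subsection{Proof of Lemma \ref{camp}}

We write $B_{\rho}=B(x,\rho)$ and $[f]=[f]_{x,\delta}$. We use that $\nm{f-f_{B}}{L^{4}(B)}\leq2\nm{f-a}{L^{4}(B)}$ for every constant $a$.

Part (a) is Morrey's inequality $|f(y)-f(x)|\leq c_{*}\rho^{1/2}\nm{\nabla f}{L^{4}(B_{\rho})}$ with $\rho=\max\{|y-x|,\delta\}$.

If $\delta\leq\rho\leq\rho'\leq2\rho$, H\"older's inequality gives
\begin{equation}\label{tel}
|f_{B_{\rho}}-f_{B_{\rho'}}|\leq c(\rho')^{\frac12}[f].
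\end{equation}
Summing a geometric series extends \eqref{tel} to all $\rho'\geq\rho\geq\delta$. For $\delta\leq\rho\leq r$ we write $f=(f-f_{B_{\rho}})+(f_{B_{\rho}}-f_{B_{r}})+f_{B_{r}}$. Since $\rho^{-1/2}\nm{f_{B_{r}}}{L^{4}(B_{\rho})}\leq r^{-1/2}\nm{f}{L^{4}(B_{r})}$, this proves (b).

Part (c) follows from $hf-h(x)f_{B_{\rho}}=(h-h(x))f+h(x)(f-f_{B_{\rho}})$.

For (d), recall that $\mathcal{K}$ is bounded on $L^{4}$ and that, away from the origin, its kernel $k$ obeys $|k(y)|+|y||\nabla k(y)|\leq c|y|^{-2}$ (cf. \cite[Chapter VI]{St}). Fix $\rho\geq\delta$ and let $a=f_{B_{2\rho}}$. Let $\phi\in C_{c}^{\infty}$ equal $1$ on the unit ball, and set $\phi_{\lambda}=\phi((\cdot-x)/\lambda)$ for $\lambda>2\rho$. We split
\begin{equation*}
f=(f-a)\mathbf{1}_{B_{2\rho}}+(f-a\phi_{\lambda})\mathbf{1}_{\R^{2}\setminus B_{2\rho}}+a\phi_{\lambda}=:f_{1}+f_{2}+f_{3}.
\end{equation*}
First, $\nm{\mathcal{K}f_{1}}{L^{4}}\leq c\rho[f]$. Next, $\nm{\nabla\mathcal{K}f_{3}}{L^{\infty}}\leq c|a|\,\nm{|\xi|\hat\phi_{\lambda}}{L^{1}}\leq c|a|/\lambda$, which tends to $0$ as $\lambda\to\infty$. Finally, the oscillation of $\mathcal{K}f_{2}$ on $B_{\rho}$ is at most $c\rho\int|f_{2}(y)||y-x|^{-3}dy$. As $\lambda\to\infty$ this converges to
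\begin{equation*}
c\rho\int_{|y-x|>2\rho}\frac{|f(y)-a|}{|y-x|^{3}}\,dy\leq c\sum_{n\geq2}2^{-n}(2^{n}\rho)^{\frac12}[f]\leq c\rho^{\frac12}[f],
\end{equation*}
where we used \eqref{tel}. Hence $\nm{\mathcal{K}f-(\mathcal{K}f)_{B_{\rho}}}{L^{4}(B_{\rho})}\leq c\rho[f]$, which is (d).

\end{document}
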